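\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\result}[2]{\medskip\noindent{\bf (#1)} {\em #2}\medskip}

\begin{document}

\begin{center}
{\Large\bf The inequivalent quantizations of the three-particle
Calogero model derived from two monotone phases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the results of Feh\'er, Tsutsui and F\"ul\"op on the
$D_6$ symmetric quantizations of the three-particle Calogero model with
coupling $g=2\nu(\nu-1)$, $\frac12<\nu<\frac32$. The angular eigenvalue problem
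is folded onto one twelfth of the circle, where it becomes a single matrix
equation involving two phases. Green's identity shows that these phases
increase with the eigenvalue. The triangle inequality on the sphere then yields
one quantization rule for all symmetry types and all connection matrices $U$.
The rule also locates the doubly degenerate levels and gives a necessary and
sufficient condition on $U$ for the energy to be bounded from below. The radial
spectra are read off from two classical series, and the cases
$U=\pm\mathbf 1_2,\pm\sigma_1$ follow by substitution.
\end{abstract}

\section{Introduction}

In units with $\hbar=2m=1$, the three-particle Calogero model \cite{Cal} has
the formal Hamiltonian
\begin{equation}
H=-\sum_{i=1}^3\frac{\partial^2}{\partial x_i^2}
+\sum_{i<j}\Big\{\frac{\omega^2}{8}(x_i-x_j)^2+\frac{g}{(x_i-x_j)^2}\Big\}.
\end{equation}
For $-\frac12<g<\frac32$ this expression must be supplemented by boundary
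conditions at the collisions. Calogero's conditions keep the particles from
passing each other, and a choice that lets them through was solved in
\cite{Veigy}. The freedom at the triple collision was studied in \cite{BGG},
and the radial operator involved also in \cite{FPW}. Feh\'er, Tsutsui and
F\"ul\"op \cite{FTF} treated the whole family of local boundary conditions that
respect the dihedral symmetry $D_6$ of the angular potential. A family with less
symmetry was examined afterwards in \cite{YT}. On the line, the band spectrum of
the same potential is known for a particular transmitting condition
\cite{GK,Cam}.

The purpose of this paper is to prove the results of \cite{FTF} in a simpler
way. The proof given there, the only one we know for the whole family, treats
diagonal and non-diagonal connection matrices separately and computes a
transport matrix for the latter. It obtains the monotonicity of the spectral
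functions from digamma series and integrals, range by range, and the stability
of positive spectra from asymptotic estimates. We replace these steps by the
matrix equation (\ref{master}), the identity (\ref{mono}) and the inequality
(\ref{lip}).

The main result of \cite{FTF} is not set out there as a numbered theorem. We
state it as the assertions (I)--(V) below, and the paper is arranged as follows.
Section 2 fixes the notation. Section 3 determines the symmetric self-adjoint
angular Hamiltonians (I). Section 4 gives their eigenvalue equations,
eigenvectors and symmetry types (II). Section 5 locates the eigenvalues and
decides their signs (III). Section 6 describes the radial spectra and shows that
a negative angular eigenvalue makes the energy unbounded from below (IV).
Section 7 contains the solvable cases and the oscillator limit (V). No result of
\cite{FTF} is assumed, and the textbook facts that we use are listed in
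Appendix A. The interlacing (\ref{inter}) and the positivity criterion in (III)
go beyond \cite{FTF}. One statement of \cite{FTF} on multiplicities needs an
exception, which is explained in Section 4.3.

The tools have a long history. Monotone phases go back to Pr\"ufer \cite{Pr},
and unitary secular equations are familiar from quantum graphs \cite{KS}, as is
the reduction to a fundamental domain by group representations \cite{BBJL}. The
separation of a symmetric singularity into even and odd channels appears in
\cite{TFC}, and in \cite{FS} it is applied to the positivity of extensions. The
inequalities (\ref{inter}) are relatives of those between periodic,
antiperiodic and Bloch eigenvalues \cite{EKWZ}. Green's identity was used to
simplify the analysis of Hill's discriminant in \cite{Pan}. Our local solutions
and boundary values are those of \cite{Cal,FTF}. What we add is the combination
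of these tools, in particular the use of a spherical triangle to control the
doubly degenerate levels.

\section{Separation of variables}

Put $g=2\nu(\nu-1)$ with $\frac12<\nu<\frac32$. The value $\nu=1$ is allowed.
Remove the centre of mass and introduce polar coordinates by
$x_1-x_2=\sqrt2\,r\sin\phi$ and $x_2-x_3=\sqrt2\,r\sin(\phi+\frac{2\pi}3)$.
The relative motion is then governed by the angular and radial operators
\begin{equation}
M=-\frac{d^2}{d\phi^2}+\frac{9\nu(\nu-1)}{\sin^23\phi},\qquad
\cH_\lambda=-\frac{d^2}{dr^2}+c^2r^2+\frac{\lambda-\frac14}{r^2},
\end{equation}
acting in $L^2(S^1)$ and $L^2(\bR_+,dr)$. Here $c=\sqrt{3/8}\,\omega>0$,
$\lambda$ is an eigenvalue of $M$, and a factor $\sqrt r$ has been absorbed in
the radial wave function. A quantization consists of a self-adjoint version of
$M$, with eigenspaces $V_\lambda$, and a self-adjoint version of each
$\cH_\lambda$. Its Hamiltonian is
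$H_{rel}=\oplus_\lambda\cH_\lambda\otimes\mathrm{id}_{V_\lambda}$.

We write $\lambda=9\mu^2$, where $\mu\ge0$ or $\mu\in\ri\bR_+$ for real
$\lambda$, and
\begin{equation}
\nu_1=\nu,\qquad \nu_2=1-\nu,\qquad w=3(2\nu-1)>0,\qquad
W[f,\tilde f]=f\tilde f'-f'\tilde f .
\end{equation}

\section{The definition of the angular Hamiltonian $M^U$}

The group $D_6$ is generated by the reflections $P:\phi\mapsto-\phi$ and
$R:\phi\mapsto\frac\pi3-\phi$. Its twelve elements carry the arc
$I=(0,\frac\pi6)$ to twelve arcs that tile the circle. We may thus regard a wave
function $\psi$ as a function $\Psi:I\to\bC^{12}$ with components
$\Psi_h(\phi)=\psi(h\phi)$, $h\in D_6$. The symmetries act by left translations
of the index $h$. They commute with the right translations
\begin{equation}
(\sP z)_h=z_{hP},\qquad(\sR z)_h=z_{hR}\qquad(z\in\bC^{12}).
\end{equation}
The arcs $hI$ and $hPI$ meet at a singular point of $M$, while $hI$ and $hRI$
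meet at a regular point. The maximal domain $\cD_1$ therefore consists of the
$\Psi$ for which $\Psi,\Psi'$ are locally absolutely continuous on
$(0,\frac\pi6]$, both $\Psi$ and $M\Psi$ are square integrable, and
\begin{equation}\label{mid}
\sR\Psi(\tfrac\pi6)=\Psi(\tfrac\pi6),\qquad
\sR\Psi'(\tfrac\pi6)=-\Psi'(\tfrac\pi6).
\end{equation}

In the variable $\sin^23\phi$ the equation $Mv=\lambda v$ is hypergeometric.
On $I$ it has the square integrable solutions
\begin{equation}
v_k^\lambda=(\sin3\phi)^{\nu_k}
F\Big(\frac{\nu_k-\mu}2,\frac{\nu_k+\mu}2,\nu_k+\frac12;\sin^23\phi\Big),
\qquad k=1,2 .
\end{equation}
Near $0$, each is $(3\phi)^{\nu_k}$ times a power series in $\phi^2$ starting
with $1$. As $\nu_k>-\frac12$, we have for all $\lambda,\tilde\lambda$
\begin{equation}\label{wr}
W[v_k^\lambda,v_k^{\tilde\lambda}]_{0+}=0,\qquad
W[v_2^\lambda,v_1^{\tilde\lambda}]_{0+}=w .
\end{equation}
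For $\Psi\in\cD_1$ define the boundary vectors
\begin{equation}
C_1=\frac1wW[v_2^0,\Psi]_{0+},\qquad C_2=\frac1wW[\Psi,v_1^0]_{0+},\qquad
C_\pm=C_2\pm\ri C_1 .
\end{equation}
The limits exist because $W[f,\tilde f]'=(Mf)\tilde f-fM\tilde f$ is
integrable. By (\ref{wr}), a function equal to $v_1^\lambda y_1+v_2^\lambda y_2$
near $0$, with constant vectors $y_k$, has $C_k=y_k$. In particular, $(C_+,C_-)$
takes all values in $\bC^{12}\oplus\bC^{12}$.

\result{I}{The local, $D_6$ invariant self-adjoint boundary conditions for $M$
are precisely
\begin{equation}\label{bc}
C_-=e^{\ri(\alpha+\beta\sP)}C_+,\qquad -\pi\le\alpha\pm\beta<\pi .
\end{equation}
That is, every singular point carries the same connection matrix
$U=e^{\ri(\alpha+\beta\sigma_1)}$, which is an arbitrary unitary solution of
$\sigma_1U\sigma_1=U$. The resulting operator $M^U$ has pure discrete spectrum.}

Indeed, the algebraic identity
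$wW[f,\tilde f]=W[f,v_1^0]W[v_2^0,\tilde f]-W[v_2^0,f]W[\tilde f,v_1^0]$ and
integration by parts give
\begin{equation}
(M\psi,\tilde\psi)-(\psi,M\tilde\psi)=\frac{\ri w}2
\big(\langle C_+,\tilde C_+\rangle-\langle C_-,\tilde C_-\rangle\big),
\end{equation}
since the terms at $\frac\pi6$ cancel by (\ref{mid}). A domain is self-adjoint
exactly when it is its own orthogonal complement for this form. This means that
its boundary vectors fill a 12-dimensional subspace on which $|C_+|=|C_-|$, that
is, the graph $C_-=\sU C_+$ of a unitary matrix. Locality says that $\sU$ couples
$h$ only to $h$ and $hP$. Invariance says that $\sU_{hh',hh''}=\sU_{h',h''}$.
Together they say that $\sU$ is a linear combination of $1$ and $\sP$. Writing
its eigenvalues as $e^{\ri(\alpha\pm\beta)}$ gives (\ref{bc}).\footnote{This is
condition (3.14) of \cite{FTF}, whose boundary vectors $B,B'$ at a singular
point consist of the two relevant components of $\sqrt w\,C_2,\sqrt w\,C_1$.
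The power of $2\nu-1$ in the second line of (4.4) there should read $-\frac12$,
in agreement with (3.7) and (4.10) there.}

For non-real $\lambda$, variation of constants gives a right inverse of
$M-\lambda$ on each arc. Its kernel is bilinear in $v_1^\lambda,v_2^\lambda$, so
it is Hilbert--Schmidt. The resolvent of $M^U$ differs from it by a bounded
operator with values in the 24-dimensional space of arcwise solutions. Hence the
resolvent is compact.

\section{Eigenvalue equations and eigenvectors of $M^U$}

\subsection{Preparations}

From now on $\lambda$ is real, and we often omit it from the notation. By
(\ref{gauss}), the numbers $a_k=v_k(\frac\pi6)$ and $b_k=v_k'(\frac\pi6)$ are
\begin{equation}\label{ab}
a_k=\frac{\sqrt\pi\,\Gamma(\nu_k+\frac12)}
{\Gamma(\frac{\nu_k+1+\mu}2)\Gamma(\frac{\nu_k+1-\mu}2)},\qquad
b_k=\frac{6\sqrt\pi\,\Gamma(\nu_k+\frac12)}
{\Gamma(\frac{\nu_k+\mu}2)\Gamma(\frac{\nu_k-\mu}2)} .
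\end{equation}
They are real, and $a_2b_1-a_1b_2=w$ by (\ref{wr}). For $\lambda\le0$ the
denominators are squared moduli, so that $a_1,b_1>0$ and $a_2,b_2\ge0$. We can
therefore define smooth functions $\theta_A,\theta_B$ of $\lambda$, with values
in $(0,\frac\pi2]$ for $\lambda\le0$, by
\begin{equation}
a:=a_2+\ri a_1=|a|e^{\ri\theta_A},\qquad b:=b_2+\ri b_1=|b|e^{\ri\theta_B}.
\end{equation}
{\em Both phases increase strictly from $0$ to $\infty$ as $\lambda$ runs through
$\bR$, and their difference $\delta=\theta_B-\theta_A$ lies in $(0,\pi)$.}

The last claim follows from $|a||b|\sin\delta=w>0$ and continuity. For the
first, consider the independent solutions
\begin{equation}
u_X=v_1\cos\theta_X-v_2\sin\theta_X\qquad(X=A,B),
\end{equation}
which satisfy $u_A(\frac\pi6)=0$ and $u_B'(\frac\pi6)=0$. The Wronskian of
$u_X^\lambda$ and $u_X^{\tilde\lambda}$ thus vanishes at $\frac\pi6$, and Green's
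identity with (\ref{wr}) gives
$w\sin(\theta_X(\tilde\lambda)-\theta_X(\lambda))
=(\tilde\lambda-\lambda)\int_Iu_X^\lambda u_X^{\tilde\lambda}$.
The integrand is $O(\phi^{2\nu_2})$ locally uniformly in $\tilde\lambda$, so we
may let $\tilde\lambda\to\lambda$ and obtain
\begin{equation}\label{mono}
w\,\frac{d\theta_X}{d\lambda}=\int_Iu_X^2\,d\phi>0 .
\end{equation}
By (\ref{stir}), $\cot\theta_X$ grows like $|\mu|^{2\nu-1}$ as
$\lambda\to-\infty$, and so $\theta_X\to0$. The phases then pass through
$\pi,2\pi,\dots$ at the successive zeros of $a_1$ and $b_1$:
\begin{equation}\label{dir}
\theta_A=(n+1)\pi\ \text{ at }\ \mu=\nu+2n+1,\qquad
\theta_B=(n+1)\pi\ \text{ at }\ \mu=\nu+2n
\end{equation}
for $n=0,1,\dots$. In particular they are unbounded.

\subsection{The eigenvalue equations}

By (\ref{mid}), the solutions of $M\Psi=\lambda\Psi$ in $\cD_1$ are
$u_Ay_A+u_By_B$ with $\sR y_A=-y_A$ and $\sR y_B=y_B$. The matrix
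$\Theta=\frac12(\theta_A+\theta_B+\delta\sR)$ equals $\theta_A$ and $\theta_B$ on
these two eigenspaces of $\sR$. Hence the solutions can be written as
\begin{equation}\label{eigf}
\Psi=(v_1\cos\Theta-v_2\sin\Theta)\,e^{\ri\Theta}z,\qquad z\in\bC^{12}.
\end{equation}
They have $C_+=\ri e^{2\ri\Theta}z$ and $C_-=-\ri z$, so (\ref{bc}) becomes
\begin{equation}\label{master}
e^{\ri(\alpha+\theta_A+\theta_B)}\,e^{\ri\beta\sP}e^{\ri\delta\sR}\,z=-z .
\end{equation}

The irreducible representations $\Pi$ of $D_6$ are real and orthogonal. They are
\begin{equation}
\begin{array}{llll}
\text{type 1:}&\Pi(P)=p,&\Pi(R)=\varrho,&p,\varrho=\pm1,\\[2pt]
\text{type 2:}&\Pi(P)=\sigma_3,&\Pi(R)=t\sigma_3+\frac{\sqrt3}2\sigma_1,
&t=\pm\frac12 .
\end{array}
\end{equation}
The particle permutations form the subgroup $S_3$ generated by $P$ and $(RP)^2$.
Restricted to it, type 1 is bosonic for $p=1$ and fermionic for $p=-1$, and
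type 2 is the 2-dimensional irreducible representation.

By Schur orthogonality, the vectors $z_h=\xi^T\Pi(h)\zeta$ decompose $\bC^{12}$
as $\oplus_\Pi\,\bC^{\dim\Pi}\otimes\bC^{\dim\Pi}$. The symmetries act on $\xi$
through $\Pi$, while $\sP,\sR$ act on $\zeta$ as $\Pi(P),\Pi(R)$. So the
multiplicity of $\Pi$ in $V_\lambda$ is the number of independent solutions
$\zeta$ of (\ref{master}) with these matrices substituted. The matrix
$Q=e^{\ri\beta\Pi(P)}e^{\ri\delta\Pi(R)}$ has the eigenvalues $e^{\ri\gamma}$,
where
\begin{equation}\label{gam}
\gamma=\begin{cases}
p\beta+\varrho\delta&\text{for type 1},\\
p\,\mathrm{sgn}(\beta)\arccos(\cos\beta\cos\delta-t\sin\beta\sin\delta),
\quad p=\pm1,&\text{for type 2}.
\end{cases}
\end{equation}
In the second line we used that $Q\in SU(2)$ and that the argument of $\arccos$
is $\frac12\mathrm{tr}\,Q$. We set $\mathrm{sgn}(0)=1$.

There are thus eight {\em branches} $(j,p)$. Here $j=A$ for $\varrho=-1$, $j=B$
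for $\varrho=1$, and $j=t$ for type 2. On each branch define
\begin{equation}
\Phi_{j,p}(\lambda)=\alpha+\theta_A+\theta_B+\gamma .
\end{equation}
For type 1 this is $\Phi_{X,p}=\alpha+p\beta+2\theta_X$.

\result{II}{The eigenspace $V_\lambda$ consists of one copy of the corresponding
representation $\Pi$ for each branch with $e^{\ri\Phi_{j,p}(\lambda)}=-1$. Its
elements are given by (\ref{eigf}) with $z_h=\xi^T\Pi(h)\zeta$ and
$Q\zeta=e^{\ri\gamma}\zeta$. Explicitly, the type 1 eigenvalues solve
\begin{equation}\label{one}
\frac{a_2}{a_1}=\tan\frac{\alpha+p\beta}2\quad(\varrho=-1),\qquad
\frac{b_2}{b_1}=\tan\frac{\alpha+p\beta}2\quad(\varrho=1),
\end{equation}
where the value $\infty$ is allowed, and the type 2 eigenvalues solve
\begin{equation}\label{two}
\sin\alpha\,\frac{\cos\pi\mu}{\cos\pi\nu}
+\frac{\cos\beta-\cos\alpha}w\,a_1b_1+\frac{\cos\beta+\cos\alpha}w\,a_2b_2
=t\sin\beta .
\end{equation}}

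Only the explicit forms remain to be checked. Equation (\ref{one}) is
$e^{\ri\Phi_{X,p}}=-1$ solved for $\cot\theta_X$. For type 2, the condition
holds for some $p$ exactly when $\cos(\alpha+\theta_A+\theta_B)=-\cos\gamma$,
that is,
\begin{equation}\label{cos}
\cos(\alpha+\theta_A+\theta_B)+\cos\beta\cos\delta=t\sin\beta\sin\delta .
\end{equation}
The reflection formula applied to (\ref{ab}) gives
$2a_1b_2=-w(1+\cos\pi\mu/\cos\pi\nu)$. Therefore
\begin{equation}
ab=a_2b_2-a_1b_1-\ri w\frac{\cos\pi\mu}{\cos\pi\nu},\qquad
\bar ab=a_2b_2+a_1b_1+\ri w ,
\end{equation}
and multiplying (\ref{cos}) by $|ab|/w$ yields (\ref{two}). Equations
(\ref{one}) and (\ref{two}) are (5.2)--(5.4) of \cite{FTF}. The functions
$F_A,F_B$ used there are positive constant multiples of
$\cot\theta_A,\cot\theta_B$, so their monotonicity is contained in (\ref{mono}).

\subsection{The separating and non-separating cases}

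The matrix $U$ is diagonal exactly when $\beta=0$. Then (\ref{master}) reads
$e^{\ri(\alpha+2\Theta)}z=-z$. Since $0<\delta<\pi$, its solutions form exactly
one eigenspace $\sR=\varrho$ when $\lambda$ is an eigenvalue. Every level is
therefore sixfold, with a basis of states supported between two consecutive
singular points. It contains once each the two type 1 representations with this
$\varrho$ and the two type 2 representations.

Let $\beta\ne0$, so that $\sin\beta\sin\delta\ne0$. Type 1 eigenvalues also
satisfy (\ref{cos}), with $t=p\varrho$, and hence an eigenvalue determines its
$t$. If $t=\pm\frac12$, then $|\cos\gamma|<1$. In this case $\zeta$ is any
non-zero column of $Q-e^{-\ri\gamma}$, and the level is a single doublet. If
$t=\pm1$, the eigenfunctions are $\psi(h\phi)=\Pi(h)u_X(\phi)$. The level is then
simple, unless it lies on both of the branches $(A,p)$ and $(B,-p)$, in which
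case it is double.

This exception is denied in Section 4.3 of \cite{FTF}, but it does occur. Given
any $\lambda$, take $e^{\ri(\alpha+\beta)}=-e^{-2\ri\theta_A(\lambda)}$ and
$e^{\ri(\alpha-\beta)}=-e^{-2\ri\theta_B(\lambda)}$. These two numbers differ, so
$U$ is not diagonal.

\section{Characterization of the eigenvalues of $M^U$}

Let
\begin{equation}
\alpha_*=\pi-2\theta_B(0)=2\arctan
\frac{\Gamma(\frac32-\nu)\,\Gamma(\frac\nu2)^2}
{\Gamma(\nu+\frac12)\,\Gamma(\frac{1-\nu}2)^2}.
\end{equation}

\result{III}{On each branch, and for each $n=0,1,\dots$, the quantization rule
\begin{equation}\label{rule}
\Phi_{j,p}(\lambda)=(2n+1)\pi
\end{equation}
has exactly one solution $\lambda_n^{j,p}$. These are all the eigenvalues of
$M^U$. They satisfy
\begin{equation}\label{inter}
\lambda_n^{B,p}\le\lambda_n^{t,p}\le\lambda_n^{A,p}\qquad(t=\pm\tfrac12)
\end{equation}
and
\begin{equation}\label{loc}
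9(\nu+2n-1)^2<\lambda_n^{A,p}\le9(\nu+2n+1)^2,\quad
9(\nu+2n-2)^2<\lambda_n^{B,p}\le9(\nu+2n)^2,
\end{equation}
where the lower bounds are omitted for $n=0$, and equality holds only for
$\alpha+p\beta=-\pi$. Only $\lambda_0^{j,p}$ can lie below $1$, and it has the
sign of $\pi-\Phi_{j,p}(0)$. The lowest eigenvalue of $M^U$ has the sign of
$\alpha_*-\alpha-|\beta|$.}

The proof rests on the observation that, as a function of $\delta\in[0,\pi]$,
each $\gamma$ in (\ref{gam}) obeys
\begin{equation}\label{lip}
\gamma(0)=p\beta,\qquad
|\gamma(\delta)-\gamma(\tilde\delta)|\le|\delta-\tilde\delta| .
\end{equation}
For type 1 this is evident. For type 2, the first relation holds since
$|\beta|<\pi$. The $\arccos$ in (\ref{gam}) is the distance on the unit sphere
between the points
\begin{equation}
(\cos\delta,\ \sin\delta,\ 0)\qquad\text{and}\qquad
(\cos\beta,\ -t\sin\beta,\ \tfrac{\sqrt3}2\sin\beta).
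\end{equation}
The first point moves with unit speed and the second is fixed, so the second
relation is the triangle inequality.

If $\lambda$ increases, then by (\ref{mono}) and (\ref{lip}) the increments
satisfy
\begin{equation}
\Delta\Phi_{j,p}\ge\Delta\theta_A+\Delta\theta_B-|\Delta\theta_B-\Delta\theta_A|
=2\min(\Delta\theta_A,\Delta\theta_B)>0 .
\end{equation}
Moreover, $|\gamma-p\beta|\le\delta$ means that
\begin{equation}\label{sand}
\alpha+p\beta+2\theta_A\le\Phi_{j,p}\le\alpha+p\beta+2\theta_B .
\end{equation}
Thus $\Phi_{j,p}$ is an increasing bijection from $\bR$ onto
$(\alpha+p\beta,\infty)$. The odd multiples of $\pi$ in this interval are exactly
the positive ones, and (\ref{rule}) follows from (II). The outer members of
(\ref{sand}) are $\Phi_{A,p}$ and $\Phi_{B,p}$, which gives (\ref{inter}).

For type 1 the rule reads $\theta_X=n\pi+\frac12(\pi-\alpha-p\beta)$. This value
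lies in $(n\pi,(n+1)\pi]$, so (\ref{dir}) gives (\ref{loc}). In particular
$\lambda_1^{j,p}>9\nu^2>1$ on every branch. The sign of $\lambda_0^{j,p}$ is that
of $\pi-\Phi_{j,p}(0)$ by monotonicity. Finally, by (\ref{inter}) the lowest
eigenvalue is one of the $\lambda_0^{B,p}$, and
$\pi-\Phi_{B,p}(0)=\alpha_*-\alpha-p\beta$. This proves (III).

For type 1, the condition $\Phi_{X,p}(0)>\pi$ for a negative eigenvalue is
(5.6)--(5.7) of \cite{FTF}. There are at most four negative doublets, which is
the largest number found there numerically.

The stability properties are now immediate. The operator $M^U$ has a negative
eigenvalue exactly when an eigenvalue of $U$ lies on the open arc from
$e^{\ri\alpha_*}$ counterclockwise to $-1$. It has only positive eigenvalues
exactly when both eigenvalues of $U$ avoid this arc and the point
$e^{\ri\alpha_*}$. Hence {\em the presence of a negative eigenvalue is always
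stable under small changes of $U$, and positivity is stable whenever $-1$ is not
an eigenvalue of $U$.} The further genericity assumptions of \cite{FTF} are not
needed.

The high levels can be read off from (\ref{two}), as in \cite{FTF}. By the
duplication and reflection formulae and (\ref{stir}),
$a_kb_k=K_k(\mu)\mu^{1-2\nu_k}\sin\pi(\nu_k-\mu)$, where $K_k$ has a positive
limit as $\mu\to\infty$. If $\cos\alpha+\cos\beta\ne0$, then (\ref{two}) takes
the form $\sin\pi(\mu+\nu)=O(\mu^{1-2\nu})$ with a continuous right-hand side.
So the large roots approach $\bZ-\nu$, and for each $t$ there is a root near
every large point of this set.

\section{The radial Hamiltonian}

Put $s=3\mu$, $y=cr^2$ and $\epsilon=E/4c$. For $s\notin\bZ$ the equation
$\cH_\lambda\rho=E\rho$ has the independent solutions
\begin{equation}
\rho_\pm=y^{\frac14\pm\frac s2}e^{-y/2}\,
{}_1F_1\Big(\frac{1\pm s}2-\epsilon,\,1\pm s;\,y\Big).
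\end{equation}
The exponents at $r=0$ are $\frac12\pm s$, so this endpoint is in the limit
circle case exactly when $\lambda<1$. By the facts recalled in Appendix A,
$\cH_\lambda$ has one self-adjoint version for $\lambda\ge1$ and a 1-parameter
family for $\lambda<1$, and all of them have pure discrete spectrum. The members
of the family are defined by $W[\rho,\varphi]_{0+}=0$, with $\varphi$ a real
solution at a fixed real energy. For $0<\lambda<1$ we write
$\varphi=\rho_+-\kappa\rho_-$, where $\kappa=\infty$ stands for $\varphi=\rho_-$.
For $\lambda<0$ we have $\rho_-=\bar\rho_+$, and we write
$\varphi=e^{-\ri\vartheta}\rho_++e^{\ri\vartheta}\rho_-$ with $\vartheta$ real.

\result{IV}{If $\lambda\ge1$, or if $0<\lambda<1$ and $\kappa=0$, the eigenvalues
and eigenfunctions are
\begin{equation}\label{lag}
E_m=2c(2m+1+s),\qquad r^{\frac12+s}e^{-y/2}L_m^s(y),\qquad m=0,1,\dots
\end{equation}
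For $0<\lambda<1$ and $\kappa=\infty$ they are the same with $s$ replaced by
$-s$. For $0<\lambda<1$ and finite $\kappa$, the eigenvalues solve
\begin{equation}\label{rad}
\frac{\Gamma(s)\Gamma(\frac{1-s}2-\epsilon)}{\Gamma(\frac{1+s}2-\epsilon)}
=-\Gamma(-s)\,\kappa .
\end{equation}
There is exactly one between any two consecutive points
$\epsilon_m=m+\frac{1-s}2$, and one more, below $\epsilon_0$, exactly when
$\kappa>0$. It is negative exactly when
$0<-\Gamma(-s)\kappa<\Gamma(s)\Gamma(\frac{1-s}2)/\Gamma(\frac{1+s}2)$.
For $s=\ri x$, $x>0$, the eigenvalues solve
\begin{equation}\label{neg}
\arg\Gamma\Big(\frac{1+\ri x}2-\epsilon\Big)=\arg\Gamma(\ri x)-\vartheta
\pmod\pi ,
\end{equation}
and they accumulate precisely at $+\infty$ and $-\infty$. The Hamiltonian
$H_{rel}$ is bounded from below if and only if $\alpha+|\beta|\le\alpha_*$.}

The functions in (\ref{lag}) are multiples of $\rho_+$ at $E=E_m$. They lie in
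the respective domains and form an orthogonal basis. The same holds with
$\rho_-$ and $-s$ for $\kappa=\infty$.

For the other cases, let $0\ne\lambda<1$. By (\ref{tric}), the solution that is
square integrable at infinity is $d_+\rho_++d_-\rho_-$ with
$d_\pm=\Gamma(\mp s)/\Gamma(\frac{1\mp s}2-\epsilon)$. As in (\ref{wr}), for any
two energies the Wronskians $W[\rho_\pm,\rho_\pm]$ vanish at $0$, while
$W[\rho_+,\rho_-]_{0+}=-2s\sqrt c\ne0$. The boundary condition therefore says
that $d_-/d_+$ equals $-\kappa$ or $e^{2\ri\vartheta}$, respectively. This gives
(\ref{rad}) and (\ref{neg}).

The left-hand side of (\ref{rad}) is a beta function. Expanding $(1-X)^{s-1}$ by
the binomial theorem, we get
\begin{equation}
\int_0^1X^{\epsilon_0-\epsilon-1}(1-X)^{s-1}dX
=\sum_{m=0}^\infty\frac{(1-s)_m}{m!}\,\frac1{\epsilon_m-\epsilon}
\qquad(\epsilon<\epsilon_0).
\end{equation}
The series converges locally uniformly away from the $\epsilon_m$, so it
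represents that side everywhere. Its coefficients are positive, and hence every
term increases with $\epsilon$. The sum thus increases from $0$ to $\infty$ on
$(-\infty,\epsilon_0)$, and from $-\infty$ to $\infty$ between consecutive poles.
Since $-\Gamma(-s)>0$, the claims for $0<\lambda<1$ follow.

By (\ref{dig}), a continuous choice of the left-hand side of (\ref{neg}) has the
derivative
\begin{equation}
-\sum_{m=0}^\infty\frac{x/2}{(m+\frac12-\epsilon)^2+x^2/4}<0 .
\end{equation}
The $m$-th term of the sum has integral $\arctan\frac x{2m+1}$ over $\epsilon<0$,
and a larger one over $\epsilon>0$. These integrals add up to infinity. The
argument therefore decreases from $+\infty$ to $-\infty$, which proves the claim
for $\lambda<0$.

If $\lambda\ge0$, Hardy's inequality shows that $\cH_\lambda\ge0$ on
$C_0^\infty(\bR_+)$, so each self-adjoint version is bounded from below. It is
positive for $\lambda\ge1$, and only finitely many angular eigenvalues lie below
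$1$. Hence $H_{rel}$ is bounded from below exactly when $M^U\ge0$, and (III)
completes the proof.

\section{Explicitly solvable cases}

The matrices $U=-\mathbf 1_2$, $\mathbf 1_2$, $\pm\sigma_1$ correspond to
$(\alpha,\beta)=(-\pi,0)$, $(0,0)$, $(-\frac\pi2,\pm\frac\pi2)$. For $p=\pm1$ put
$k=1$ if $\alpha+p\beta=-\pi$, and $k=2$ if $\alpha+p\beta=0$. We take $\kappa=0$
whenever $0<\lambda<1$.

\result{V}{In these four cases the type 1 states are
$\psi(h\phi)=\Pi(h)v_k(\phi)$, with $\mu=\nu_k+2n+1$ for $\varrho=-1$ and
$\mu=|\nu_k+2n|$ for $\varrho=1$. For $U=\pm\mathbf 1_2$ these are all the
levels, and each is sixfold. For $U=\pm\sigma_1$ the remaining levels are the
doublets with
\begin{equation}\label{free}
\cos\pi\mu=\mp\,t\cos\pi\nu,\qquad |t|=\tfrac12,\quad\mu>0 .
\end{equation}
For $\nu\ne1$ all these $\mu$ are positive, and the energies are
$2c(2m+1+3\mu)$. If $U=\sigma_1$, the energies and suitably normalized
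eigenstates tend to those of the 2-dimensional harmonic oscillator as $\nu\to1$.}

Indeed, (\ref{one}) now reads $a_k=0$ or $b_k=0$, and then $u_X=\pm v_k$. The
zeros are visible in (\ref{ab}). Equation (\ref{two}) reduces to (\ref{free}),
which has no imaginary roots. The multiplicities were found in Section 4.3 and
the energies in (\ref{lag}). The case $U=-\mathbf 1_2$, in which only $v_1$
occurs, is Calogero's.

At $\nu=1$ we have $v_1^0=3\phi$ and $v_2^0=1$, so that $C_2=\Psi(0)$ and
$3C_1=\Psi'(0)$. For $U=\sigma_1$, condition (\ref{bc}) says that
$\sP C_2=C_2$ and $\sP C_1=-C_1$. This is the continuity of $\psi$ and $\psi'$,
so $M^U$ is the ordinary $-d^2/d\phi^2$ on the circle.

The functions $\Phi_{j,p}$ are jointly continuous in $(\lambda,\nu)$ and strictly
increasing in $\lambda$. Hence each $\lambda_n^{j,p}$ is continuous in $\nu$. The
eigenvalue $e^{\ri\gamma}$ of $Q$ is simple, so $\zeta$ can be chosen
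continuously near $\nu=1$. The eigenfunction (\ref{eigf}) is then continuous in
$L^2$ by dominated convergence. Finally, the functions (\ref{lag}) are continuous
in $s\ge0$, and at integer $s$ they are the radial functions of the oscillator.
This proves (V).

\section{Conclusion}

We derived the angular spectra of all the $D_6$ symmetric quantizations of
\cite{FTF} from the single rule (\ref{rule}). Special functions entered the
angular problem only through the values (\ref{ab}). The monotonicity came from
Green's identity, and the doublets were controlled by the triangle inequality.
Because the doublets are enclosed by type 1 levels, the permissible connection
matrices are described by the one inequality $\alpha+|\beta|\le\alpha_*$.

The argument relies on the angular problem being an ordinary differential
equation. For more than three particles the folding onto one chamber is still
available, but the two phases would have to be replaced by operators on its
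walls. We have not treated that case.

\appendix
\section{Standard results used in the text}

Besides the reflection, duplication and beta integral formulae for $\Gamma$, we
use the following from Chapters 6, 13 and 15 of \cite{AS}. As $z\to1-0$,
\begin{equation}\label{gauss}
\frac{F(a,b,a+b+\frac12;z)}{\sqrt\pi\,\Gamma(a+b+\frac12)}
=\frac1{\Gamma(a+\frac12)\Gamma(b+\frac12)}
-\frac{2\sqrt{1-z}}{\Gamma(a)\Gamma(b)}+O(1-z).
\end{equation}
For real $\xi$ and $\eta\to+\infty$,
\begin{equation}\label{stir}
|\Gamma(\xi+\ri\eta)|\sim\sqrt{2\pi}\,\eta^{\xi-\frac12}e^{-\pi\eta/2},\qquad
\Gamma(\eta+\xi)\sim\eta^\xi\,\Gamma(\eta).
\end{equation}
For real $\xi$ and $\eta>0$,
\begin{equation}\label{dig}
\mathrm{Im}\,\frac{\Gamma'}{\Gamma}(\xi+\ri\eta)
=\sum_{m=0}^\infty\frac{\eta}{(m+\xi)^2+\eta^2}.
\end{equation}
For $s\notin\bZ$ and $y\to+\infty$,
\begin{equation}\label{tric}
\frac{\Gamma(-s)}{\Gamma(a-s)}\,{}_1F_1(a,1+s;y)
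+\frac{\Gamma(s)}{\Gamma(a)}\,y^{-s}\,{}_1F_1(a-s,1-s;y)\sim y^{-a}.
\end{equation}
We also use that the functions $y^{s/2}e^{-y/2}L_m^s(y)$ form an orthogonal basis
of $L^2(\bR_+,dy)$ for $s>-1$.

For operators $-d^2/dr^2+q$ with real continuous $q$ we use Weyl's theory
(\cite{DS}, Chapter XIII, and \cite{Te}, Chapter 9). The maximal operator is the
adjoint of the operator defined on test functions. On $\bR_+$, with
$q\to+\infty$ at infinity, that endpoint is in the limit point case. If $0$ is
also limit point, the maximal operator is self-adjoint. If $0$ is limit circle,
meaning that all solutions are square integrable near it, the self-adjoint
versions are exactly those given by $W[\rho,\varphi]_{0+}=0$. Here $\varphi$ is a
non-zero real solution at a fixed real energy. The spectrum is discrete if each
endpoint is either limit circle or has $q\to+\infty$.

Finally, Hardy's inequality states that
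$\int|\rho'|^2\ge\frac14\int|\rho|^2/r^2$ on $C_0^\infty(\bR_+)$. Every
self-adjoint extension of a non-negative symmetric operator with finite
deficiency indices is bounded from below (\cite{RS}, Chapter X).

\end{document}
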